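\documentclass[12pt]{amsart}

\usepackage{amssymb,latexsym}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\me}{\operatorname{meas}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Phr}{\Phi^{\mathrm{rand}}}

\begin{document}

\title[Universality in short intervals]{A threshold for the universality of the Riemann zeta function in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study Laurin\v{c}ikas's problem on Voronin's universality theorem for shifts in a short interval $[T,T+H]$. Let $\sigma$ be the least real part on the compact set of approximation. We show that minus the logarithm of the proportion of exceptional intervals has the order $H^{\frac1{2-2\sigma}}(\log H)^{\frac{\sigma}{1-\sigma}}$. For $H=(\log X)^B$, the exceptional $T\in[X,2X]$ have measure $X^{1-o(1)}$ if $0<B<2-2\sigma$, and $O(X^{1-c})$ if $B>2-2\sigma$. We also find long intervals containing no approximating shift at all. These results are unconditional. On the Riemann hypothesis there are no exceptions for $B>\frac{4-4\sigma}{2\sigma-1}$, which improves a theorem of Lee and Pa\'nkowski.
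\end{abstract}

\maketitle

\section{Introduction}

We study the vertical shifts of the Riemann zeta function by comparing them with the random Euler product
$$ \zeta(s,\X)=\prod_p\bigg(1-\frac{\X(p)}{p^s}\bigg)^{-1}. $$
Here the $\X(p)$ are independent and each is uniformly distributed on the unit circle. With probability one the product converges locally uniformly for $\re(s)>\frac12$. We ask how long an interval of shifts must be before it reflects the behavior of this model.

Fix a nonempty compact set $K$ in the strip $\frac12<\re(s)<1$ with connected complement, and put
$$ \sigma:=\min_{s\in K}\re(s). $$
Fix a continuous function $f$ on $K$ that has no zeros and is analytic in the interior of $K$, and a number $0<\varepsilon<\min_K|f|$. Let
$$ \V:=\Big\{\tau\in\mathbb R:\ \max_{s\in K}|\zeta(s+i\tau)-f(s)|<\varepsilon\Big\}, $$
and consider the two densities
$$ \Phi(T,H):=\frac1H\me\big(\V\cap[T,T+H]\big),\qquad
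\Phr:=\Prob\Big(\max_{s\in K}|\zeta(s,\X)-f(s)|<\varepsilon\Big). $$
Voronin's universality theorem \cite{Vo}, in the form given by Bagchi \cite{Bag}, states that
$$ \liminf_{T\to\infty}\Phi(0,T)\geq\Phr>0. $$
See also \cite[Chapter 6]{La1}. Laurin\v{c}ikas \cite{La2} raised the problem of finding the shortest $H=H(T)$ for which
\begin{equation}\label{univ}
\liminf_{T\to\infty}\Phi(T,H)>0 .
\end{equation}

He proved \eqref{univ} for $H=T^{1/3}(\log T)^{26/15}$. Andersson et al.\ \cite{An} reduced the length to $T^{1273/4053}$, and to $\exp((\log T)^{1-\epsilon})$ on the Riemann hypothesis (RH). For a disc $K$, Lee and Pa\'nkowski \cite{LP} showed that RH implies \eqref{univ} for
\begin{equation}\label{LP range}
H=(\log T)^B,\qquad B>\frac{2}{2\sigma-1}.
\end{equation}
Without RH they obtained \eqref{univ} with $\limsup$ in place of $\liminf$ for $B>\frac4{2\sigma-1}$. We know of no earlier result showing that a power of $\log T$ is needed.

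We show that it is needed, and we find how often universality fails in shorter intervals. For $\delta\geq0$ and $\frac12<\alpha<1$ define
$$ \Ex_\delta(X,H):=\frac1X\me\{T\in[X,2X]:\ \Phi(T,H)\leq\delta\} $$
and
$$ \Psi_\alpha(H):=H^{\frac1{2-2\alpha}}(\log H)^{\frac{\alpha}{1-\alpha}},\qquad
L_\alpha(X):=\frac{(\log X)^{2-2\alpha}}{(\log\log X)^2}. $$
Throughout, $X$ is sufficiently large. Constants may depend on $K$, $f$, $\varepsilon$ and the other fixed parameters, but not on $X$, $T$ or $H$.

\begin{thm}\label{thm main}
Fix $0<\delta<\Phr$. There are constants $c_1,c_2,c_3,H_0>0$ such that
\begin{equation}\label{two sided}
\exp\big(-c_1\Psi_\sigma(H)\big)\leq\Ex_\delta(X,H)\leq\exp\big(-c_2\Psi_\sigma(H)\big)
\end{equation}
for $H_0\leq H\leq c_3L_\sigma(X)$. Moreover, for each $B>2-2\sigma$ there is $c_4>0$ such that
\begin{equation}\label{power saving}
\Ex_\delta\big(X,(\log X)^B\big)\ll X^{-c_4}.
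\end{equation}
\end{thm}

Thus the exponent $2-2\sigma$ is a sharp threshold. Below it the exceptional $T$ have measure $X^{1-o(1)}$, and above it we save a power of $X$. The rate $\Psi_\sigma(H)$ has the same order as the large deviation rate of the event $\log|\zeta(\sigma+it)|>\sqrt H$; see Lamzouri \cite{Lam}.

The set $\V$ is open, so $\Ex_0(X,H)$ is the proportion of intervals that miss $\V$ entirely. It has a lower bound of the same kind.

\begin{thm}\label{thm gap}
Suppose that $K$ contains a segment of positive length of the line $\re(s)=\alpha$. There are constants $c_5,c_6,H_0>0$ such that
$$ \Ex_0(X,H)\geq\exp\big(-c_5\Psi_\alpha(H)\big) $$
for $H_0\leq H\leq c_6L_\alpha(X)$.
\end{thm}

For a rectangle with sides parallel to the axes we may take $\alpha=\sigma$, so that \eqref{two sided} holds also for $\delta=0$. For a disc we may take $\alpha$ arbitrarily close to $\sigma$.

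Next we consider all intervals.

\begin{thm}\label{thm all}
Let $\frac12\leq\theta<\sigma$ and suppose that $\zeta(s)\neq0$ for $\re(s)>\theta$. If $B>\frac{2-2\sigma}{\sigma-\theta}$ and $(\log T)^B\leq H\leq T$, then
$$ \liminf_{T\to\infty}\Phi(T,H)\geq\Phr. $$
\end{thm}

Proofs of the hypothesis have recently been announced for $\theta=\frac78$ in \cite{Op} and for $\theta=\frac12$ in \cite{Al}. We do not use these announcements. For Laurin\v{c}ikas's problem the above theorems give the following.

\begin{cor}\label{cor length}
The inequality \eqref{univ} is false whenever $1\leq H(T)=o(L_\sigma(T))$. On RH it is true for
$$ H=(\log T)^B,\qquad B>\frac{4-4\sigma}{2\sigma-1}. $$
\end{cor}

The last exponent is smaller than the one in \eqref{LP range} for every $\sigma$, and it tends to $0$ as $\sigma\to1$. On RH the critical exponent in \eqref{univ} therefore has the exact order $1-\sigma$ as $\sigma\to1$. We do not determine its value. Theorem \ref{thm main} suggests that it is $2-2\sigma$, but for $2-2\sigma<B\leq\frac{4-4\sigma}{2\sigma-1}$ we prove only that the exceptional set is small, not that it is empty.

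Nakai \cite{Nak} left open, even on RH, whether universality holds for the shifts $\zeta(s+i\log\tau)$. If $[T,T+H]$ misses $\V$, then $\log\tau\notin\V$ for $e^T\leq\tau\leq e^{T+H}$. Hence Theorem \ref{thm gap} gives a negative answer.

\begin{cor}
If $K$ has nonempty interior, then
$$ \liminf_{U\to\infty}\frac1U\me\{\tau\in[1,U]:\ \log\tau\in\V\}=0. $$
\end{cor}

The threshold arises as follows. The primes of size $P$ contribute to $\log\zeta$ a term whose root mean square on $[T,T+H]$ is at most about $P^{1-\sigma}/(\sqrt H\log P)$, apart from a negative power of $P$. Thus large primes can destroy universality only if $P/\log P\gg\Psi_\sigma(H)$. In Sections \ref{sec moments} and \ref{sec univ} we show by high moments that they seldom do so. In Section \ref{sec exc} we bias the primes of the critical size so that they do. To spoil every shift in the interval at once, we use an argument of Nazarov \cite{Naz} based on Bang's solution \cite{Bang} of the plank problem.

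\section{Mean squares of $\log\zeta$ in short intervals}\label{sec moments}

Put $\eta:=(2\sigma-1)/4$. For $H\geq1$ define
$$ R_Y(s):=\sum_{p^r\leq Y}\frac1{rp^{rs}},\qquad
\N(g;T):=\bigg(\frac1H\int_T^{T+H}\max_{s\in K}|g(s+i\tau)|^2d\tau\bigg)^{\frac12}. $$
The upper bounds in Theorem \ref{thm main} rest on two estimates. The first holds in every interval.

\begin{thm}\label{thm 2nd}
For all real $T$, $H\geq1$ and $2\leq y\leq Z$ we have
$$ \N(R_Z-R_y;T)\ll y^{-\eta}+\frac{Z^{1-\sigma}}{\sqrt H\log Z}. $$
\end{thm}

The second treats the larger primes on average over $T$.

\begin{thm}\label{thm high}
Let $2\leq Z\leq Y$ and $1\leq H\leq Z^{\frac32-\sigma}$, and let $k$ be a positive integer with $Y^k\leq X$. There is a constant $C$, depending only on $K$, such that
$$ \frac1X\int_X^{2X}\N(R_Y-R_Z;T)^{2k}dT\leq\bigg(CZ^{1-2\sigma}\Big(1+\frac{k}{H\log Z}\Big)\bigg)^k. $$
\end{thm}

Section \ref{sec lemmas} collects the lemmas, and the two theorems are proved in Section \ref{sec proofs}.

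\subsection{Lemmas}\label{sec lemmas}

The first lemma is a special case of Granville and Soundararajan \cite[Lemma 1]{GS}.

\begin{lem}\label{lem GS}
Fix $\frac12\leq\theta<\sigma$. Let $Y$ be large and $t\geq Y+3$. If $\zeta(z)\neq0$ for $\re(z)>\theta$ and $|\im(z)-t|\leq Y+2$, then uniformly for $\sigma\leq x\leq1$
$$ \log\zeta(x+it)=R_Y(x+it)+O\big(Y^{\theta-\sigma}(\log Y)^2\log t\big). $$
\end{lem}

\begin{lem}\label{lem approx}
Fix $A\geq3/\eta$ and let $Y=(\log X)^A$. There is a set $\Zc\subset[X,2X]$ of measure $O(X^{1-\eta/2})$ with the following property. If $T\in[X,2X]\setminus\Zc$, then on the rectangle $\sigma\leq\re(s)\leq1$, $|\im(s)-T|\leq Y$ the function $\log\zeta$ is analytic and
$$ \log\zeta(s)=R_Y(s)+O(1/\log X). $$
\end{lem}

\begin{proof}
Take $\theta=\frac12+\eta=\sigma-\eta$. By \cite[Theorem 9.19(A)]{Ti} there are $O(X^{\frac32-\theta}(\log X)^5)$ zeros $\beta+i\gamma$ with $\beta>\theta$ and $0<\gamma\leq3X$. Let $\Zc$ consist of the $T\in[X,2X]$ within $3Y$ of one of their ordinates. Now apply Lemma \ref{lem GS} and note that $Y^{-\eta}\leq(\log X)^{-3}$.
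\end{proof}

For $P\geq2$ and $H\geq1$, let $\nu(P,H)$ be the largest number of primes in $(P,2P]$ whose logarithms lie in a closed interval of length $2/H$. The next lemma combines the Brun--Titchmarsh inequality with Gallagher's method \cite{Ga}.

\begin{lem}\label{lem mean}
Fix $\frac12<\alpha<1$. Then
\begin{equation}\label{nu}
\nu(P,H)\ll
\begin{cases}
P/(H\log P) & \text{if } H\leq P^{\frac32-\alpha},\\
P^{\alpha-\frac12} & \text{if } H>P^{\frac32-\alpha}.
\end{cases}
\end{equation}
Moreover, for all real $T$ and complex $a_p$,
\begin{equation}\label{mean}
\frac1H\int_T^{T+H}\bigg|\sum_{P<p\leq2P}a_pp^{-it}\bigg|^2dt\ll\nu(P,H)\sum_{P<p\leq2P}|a_p|^2 .
\end{equation}
\end{lem}

\begin{proof}
The primes counted by $\nu(P,H)$ lie in an interval of length $4P/H$. The second case of \eqref{nu} follows by counting integers. The first follows from the inequality $\pi(x+w)-\pi(x)\leq2w/\log w$ for $x>0$ and $w>1$, see \cite{MV}, since then $\log(4P/H)\gg\log P$.

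On $[T,T+H]$ the function $(\sin x/x)^2$ with $x=(t-T)/(2H)$ is $\gg1$. Its Fourier transform in $t$ is $O(H)$ and is supported in $[-1/H,1/H]$. Hence the left side of \eqref{mean} is
$$ \ll\sum_{|\log(p/q)|\leq1/H}|a_pa_q|\leq\nu(P,H)\sum_p|a_p|^2. \qedhere $$
\end{proof}

We also need a form of Khintchine's inequality for vectors.

\begin{lem}\label{lem vector}
Let $v_p$, for $p\leq Y$, be vectors in a complex Hilbert space. Put $S=\sum_p\|v_p\|^2$, and let $\Lambda>0$ satisfy $\|\sum_pz_pv_p\|^2\leq\Lambda\sum_p|z_p|^2$ for all complex $z_p$. If $k$ is a positive integer and $Y^k\leq X$, then
$$ \frac1X\int_X^{2X}\bigg\|\sum_{p\leq Y}p^{-iT}v_p\bigg\|^{2k}dT\ll(2S+2k\Lambda)^k $$
with an absolute implied constant.
\end{lem}

\begin{proof}
In the $k$-th tensor power we can write
$$ \Big(\sum_pz_pv_p\Big)^{\otimes k}=\sum_{m\leq Y^k}z(m)V_m, $$
where $z(m)$ is completely multiplicative with $z(p)=z_p$, and the vectors $V_m$ do not depend on the $z_p$. Take $z_p=p^{-iT}$ and apply the mean value theorem for Dirichlet polynomials to each coordinate in an orthonormal basis. This bounds the mean in the lemma by $O(\sum_m\|V_m\|^2)$.

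Now let the $z_p$ be independent standard complex Gaussian variables and put $Q=\|\sum_pz_pv_p\|^2$. The $z(m)$ are orthogonal and $\E|z(m)|^2\geq1$, so $\sum_m\|V_m\|^2\leq\E Q^k$. The eigenvalues $\lambda_i$ of the Gram matrix of the $v_p$ lie in $[0,\Lambda]$ and have sum $S$. By unitary invariance,
$$ \E e^{Q/(2\Lambda)}=\prod_i\Big(1-\frac{\lambda_i}{2\Lambda}\Big)^{-1}\leq e^{S/\Lambda}. $$
It follows that $\E\max\{Q-2S,0\}^k\leq k!(2\Lambda)^k$. Minkowski's inequality gives $\E Q^k\leq(2S+2k\Lambda)^k$.
\end{proof}

\subsection{Proof of Theorems \ref{thm 2nd} and \ref{thm high}}\label{sec proofs}

We first remove the maximum over $K$. Let $\Pc$ be any set of primes in $(P,2P]$ and put $R=\max_K|s|$. Expanding $(p/P)^{-s}$ as a power series in $s$, we get
\begin{equation}\label{separate}
\max_{s\in K}\bigg|\sum_{p\in\Pc}\frac{z_p}{p^s}\bigg|\leq P^{-\sigma}\sum_{m=0}^\infty\frac{R^m}{m!}\bigg|\sum_{p\in\Pc}\Big(\log\frac pP\Big)^mz_p\bigg|
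\end{equation}
for all complex $z_p$. The coefficients $(\log(p/P))^m$ are at most $1$. Also, there are $O(\sqrt x)$ prime powers $p^r\leq x$ with $r\geq2$, so that
\begin{equation}\label{powers}
\sum_{p^r>y,\ r\geq2}p^{-r\sigma}\ll y^{\frac12-\sigma}.
\end{equation}

Write $g_{\Pc}(s)=\sum_{p\in\Pc}p^{-s}$. By \eqref{separate} with $z_p=p^{-i\tau}$, Minkowski's inequality and Lemma \ref{lem mean} with $\alpha=\sigma$, we have
$$ \N(g_{\Pc};T)\ll P^{-\sigma}\Big(\nu(P,H)\frac P{\log P}\Big)^{\frac12}\ll P^{-\eta}+\frac{P^{1-\sigma}}{\sqrt H\log P}. $$
Summing over $P=2^jy<Z$ and adding \eqref{powers} proves Theorem \ref{thm 2nd}.

Next let $P\geq Z$, and suppose that the primes in $\Pc$ are at most $Y$. Given $|a_p|\leq1$, consider the vectors $v_p(t)=a_pp^{-it}$ in $L^2([0,H],dt/H)$ for $p\in\Pc$, and put $v_p=0$ otherwise. Since $H\leq P^{\frac32-\sigma}$, Lemma \ref{lem mean} shows that Lemma \ref{lem vector} applies with $S\ll P$ and $\Lambda\ll P/(H\log P)$. We use this for each term of \eqref{separate} and obtain
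$$ \bigg(\frac1X\int_X^{2X}\N(g_{\Pc};T)^{2k}dT\bigg)^{\frac1{2k}}\ll P^{\frac12-\sigma}\Big(1+\frac k{H\log P}\Big)^{\frac12} $$
uniformly in $k$. Summing over $P=2^jZ<Y$ and using \eqref{powers} with $y=Z$ proves Theorem \ref{thm high}.

\section{Universality}\label{sec univ}

In this section we prove Theorem \ref{thm all} and the upper bounds in Theorem \ref{thm main}. We pass from a mean square bound for $\log\zeta-R_y$ to the random model by means of a Lipschitz test function. This is a familiar device; compare \cite[Proposition 3.1]{Le}.

\begin{pro}\label{pro criterion}
Let $0<\delta<\Phr$. There are $\rho>0$ and $y_0\geq2$ such that the following holds for $y\geq y_0$, $H\geq H_0(y)$ and all real $T$. If $\log\zeta$ is continuous on $K+i[T,T+H]$ and $\N(\log\zeta-R_y;T)\leq\rho$, then $\Phi(T,H)>\delta$.
\end{pro}

\begin{proof}
The set $\mathcal O=\{g\in C(K):\max_K|e^g-f|<\varepsilon\}$ is open in the uniform norm. The functions
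$$ F(g)=\min\{1,\ m\operatorname{dist}(g,C(K)\setminus\mathcal O)\} $$
are $m$-Lipschitz and increase to the indicator of $\mathcal O$ as $m\to\infty$. So we can fix $m$ and then $\rho>0$ such that
$$ \E F(\log\zeta(\cdot,\X))>\delta+3m\rho. $$

Let $R_y(s,\X)=\sum_{p^r\leq y}\X(p)^r/(rp^{rs})$. By \eqref{separate}, \eqref{powers} and the orthogonality of the $\X(p)$,
$$ \E\max_{s\in K}|\log\zeta(s,\X)-R_y(s,\X)|\ll y^{\frac12-\sigma}. $$
We choose $y_0$ so that the left side is at most $\rho$ for $y\geq y_0$. Then $\E F(R_y(\cdot,\X))>\delta+2m\rho$.

For fixed $y$, the quantity $F(R_y(\cdot+i\tau))$ is a continuous function of the point $(p^{-i\tau})_{p\leq y}$ of a torus. The $\log p$ are linearly independent over $\mathbb Q$. Hence the mean over $[T,T+H]$ of each nontrivial character of the torus tends to $0$ as $H\to\infty$, uniformly in $T$. By approximation with trigonometric polynomials,
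$$ \frac1H\int_T^{T+H}F(R_y(\cdot+i\tau))\,d\tau>\delta+m\rho $$
for $H\geq H_0(y)$ and all $T$. The Cauchy--Schwarz inequality now gives
$$ \Phi(T,H)\geq\frac1H\int_T^{T+H}F(\log\zeta(\cdot+i\tau))\,d\tau>\delta+m\rho-m\N(\log\zeta-R_y;T)\geq\delta. \qedhere $$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm all}]
Let $A=B/(2-2\sigma)$ and $Y=(\log T)^A$. Since $A(\sigma-\theta)>1$, Lemma \ref{lem GS} gives $\N(\log\zeta-R_Y;T)=o(1)$. Since $Y^{1-\sigma}\leq\sqrt H$, Theorem \ref{thm 2nd} gives
$$ \N(R_Y-R_y;T)\ll y^{-\eta}+1/\log Y. $$
Thus for each $0<\delta<\Phr$, Proposition \ref{pro criterion} applies with a large fixed $y$ and all large $T$.
\end{proof}

We now introduce the critical size of the primes. For fixed $\frac12<\alpha<1$ and $\Theta>0$ let
$$ P_\alpha(\Theta):=\Theta\big(H(\log H)^2\big)^{\frac1{2-2\alpha}}. $$
If $H$ is large in terms of $\alpha$ and $\Theta$, then $P=P_\alpha(\Theta)$ satisfies $\log H\leq\log P\leq(\log H)/(1-\alpha)$ and
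\begin{equation}\label{critical}
H\leq P^{\frac32-\alpha},\qquad
(1-\alpha)\Theta^{1-\alpha}\leq\frac{P^{1-\alpha}}{\sqrt H\log P}\leq\Theta^{1-\alpha},\qquad
\frac P{\log P}\asymp\Theta\,\Psi_\alpha(H).
\end{equation}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm main}]
Let $H_0\leq H\leq(\log X)^B$, where we take $B=1$ in the case of \eqref{two sided}. Let $\rho$ and $y_0$ be as in Proposition \ref{pro criterion} and put $Z=P_\sigma(\Theta)$. By Theorem \ref{thm 2nd} and \eqref{critical}, we can fix a large $y\geq y_0$, a small $\Theta$ and then a large $H_0$ so that $\N(R_Z-R_y;T)\leq\rho/3$ for all $T$.

Let $Y=(\log X)^A$, with $A\geq3/\eta$ so large that $Y\geq2Z\geq2H$. By Lemma \ref{lem approx}, $\N(\log\zeta-R_Y;T)\leq\rho/3$ for $T\in[X,2X]\setminus\Zc$. For such $T$, Proposition \ref{pro criterion} shows that $\Phi(T,H)\leq\delta$ forces $\N(R_Y-R_Z;T)>\rho/3$. By \eqref{critical},
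$$ \frac{Z^{1-2\sigma}}{H\log Z}=\bigg(\frac{Z^{1-\sigma}}{\sqrt H\log Z}\bigg)^2\frac{\log Z}Z\ll\frac1{\Psi_\sigma(H)}. $$
Theorem \ref{thm high} and Markov's inequality therefore give a constant $C_1$ such that
\begin{equation}\label{markov}
\Ex_\delta(X,H)\leq\bigg(C_1Z^{1-2\sigma}+\frac{C_1k}{\Psi_\sigma(H)}\bigg)^k+O(X^{-\eta/2})
\end{equation}
for every integer $1\leq k\leq\log X/(A\log\log X)$.

If $H\leq L_\sigma(X)$, then $\Psi_\sigma(H)\leq\log X/\log\log X$. Take $k=\lfloor c\Psi_\sigma(H)\rfloor$ with $c=\min\{1/A,1/(2eC_1)\}$. For large $H_0$ the first term in \eqref{markov} is at most $e^{-k}$, and for large $X$ so is the second. This proves the upper bound in \eqref{two sided}.

If $H=(\log X)^B$ with $B>2-2\sigma$, take the largest admissible $k$. Both $Z$ and $\Psi_\sigma(H)$ exceed $(\log X)^{B/(2-2\sigma)}$, so the expression in parentheses in \eqref{markov} is at most $(\log X)^{-\kappa}$ for a constant $\kappa>0$. Its $k$-th power is at most $X^{-\kappa/(2A)}$, which proves \eqref{power saving}.
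\end{proof}

\section{Exceptional intervals}\label{sec exc}

In this section we prove the lower bound in Theorem \ref{thm main}, Corollary \ref{cor length} and Theorem \ref{thm gap}. Let $Y=(\log X)^{3/\eta}$ and let $\Zc$ be as in Lemma \ref{lem approx}. We write $\Pc$ for the set of all primes in $(P,2P]$ and $n\asymp P/\log P$ for their number.

The following proposition gives many $T$ for which the $p^{-iT}$ with $p\in\Pc$ have a prescribed bias, while the remaining fluctuations have their usual size. The weight is a Riesz product, of the kind used by Bohr and Jessen \cite{BJ} to prove Kronecker's theorem.

\begin{pro}\label{pro bias}
Let $2\leq P\leq\frac1{100}\log X$. For $p\leq Y$ let $|a_p|\leq2$ and $|b_p|\leq1$, with $b_p=0$ for $p\notin\Pc$. Put $v=\sum_{p\leq Y}|a_p|^2$ and
$$ G(T,u):=\re\sum_{p\leq Y}a_pp^{-iu}\Big(p^{-iT}-\frac{b_p}2\Big). $$
Let $\mu$ be a positive measure on $\mathbb R$ and $k$ an integer such that
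$$ 1\leq k\leq\log\log X,\qquad\mu(\mathbb R)\leq\log X,\qquad\mu(\mathbb R)(4kv)^k\leq\tfrac14 . $$
Then the set of $T\in[X,2X]\setminus\Zc$ with $\int G(T,u)^{2k}d\mu(u)<1$ has measure at least $2^{-n-1}X$.
\end{pro}

\begin{proof}
Let $G(\X,u)$ be the result of replacing $p^{-iT}$ by $\X(p)$, and let
$$ W(\X)=\prod_{p\in\Pc}\big(1+\re(\overline{b_p}\,\X(p))\big). $$
Then $0\leq W\leq2^n$ and $\E W=1$. Under the probability measure $W\,d\Prob$, the $\X(p)$ are independent with means $b_p/2$. By Hoeffding's inequality, the event $|G(\X,u)|>x$ has probability at most $2e^{-x^2/(2v)}$ under this measure. Hence $\E[W(\X)G(\X,u)^{2k}]\leq2\,k!\,(2v)^k\leq(4kv)^k$, and
$$ F(\X):=W(\X)\Big(1-\int G(\X,u)^{2k}d\mu(u)\Big) $$
satisfies $\E F\geq\frac34$.

Extend $\X$ completely multiplicatively. Then $F$ is a linear combination of monomials $\X(m)\overline{\X(m')}$ with
$$ m,m'\leq Y^{2k}\prod_{p\leq2P}p\leq Y^{2k}4^{2P}\leq X^{\frac1{10}}. $$
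Since $n=o(\log X)$, the absolute values of the coefficients have sum at most
$$ 2^n\big(1+(3Y)^{2k}\log X\big)=X^{o(1)}. $$
For $m\neq m'$ we have $|\log(m/m')|\geq X^{-\frac1{10}}$, so the mean of $(m/m')^{-iT}$ over $[X,2X]$ is $O(X^{-\frac9{10}})$. Thus the mean of $F((p^{-iT})_p)$ over $[X,2X]$ is $\E F+o(1)\geq\frac23$.

As $F\leq2^n$, it follows that $F((p^{-iT})_p)>0$ on a set of measure at least $\frac23 2^{-n}X$. The required inequality holds on this set. Finally, $\me\Zc=o(2^{-n}X)$.
\end{proof}

In both applications we take $P=P_\alpha(\Theta)$ with a large constant $\Theta$. The condition $P\leq\frac1{100}\log X$ then holds for $H\leq cL_\alpha(X)$, if $c$ is small in terms of $\Theta$. By \eqref{critical} we have
\begin{equation}\label{cost}
2^{-n-1}\geq\exp\big(-C_2\Psi_\alpha(H)\big),
\end{equation}
where $C_2$ depends only on $\alpha$ and $\Theta$. We always choose $\Theta$ before $H_0$, and the implied constants below do not depend on $\Theta$.

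\begin{proof}[Proof of the lower bound in Theorem \ref{thm main}]
Let $s_0=\sigma+it_0\in K$, $P=P_\sigma(\Theta)$ and $v_0=\sum_pp^{-2\sigma}$. We apply Proposition \ref{pro bias} with $a_p=p^{-s_0}$, $k=1$ and $d\mu=du/(16v_0H)$ on $[0,H]$. The $b_p$ will be chosen below.

Let $T$ be one of the points given by the proposition. Then $|G(T,u)|\leq(32v_0/\delta)^{1/2}$ for all $u\in[0,H]$ outside a set of measure at most $\delta H/2$. By Lemma \ref{lem approx} and \eqref{powers},
$$ \log|\zeta(s_0+iT+iu)|=\tfrac12S(u)+G(T,u)+O(1),\qquad S(u):=\re\sum_{p\in\Pc}b_pp^{-s_0-iu}. $$
If $T+u\in\V$, then the left side is $O(1)$, because $\varepsilon<|f(s_0)|$. Hence there is a constant $V$, independent of $\Theta$ and of the $b_p$, such that
\begin{equation}\label{density bound}
\Phi(T,H)\leq\frac\delta2+\frac1H\me\{u\in[0,H]:|S(u)|\leq V\}.
\end{equation}

Divide $\Pc$ into the at most $2H$ sets
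$$ I_m=\{p\in\Pc:\ m\leq H\log(p/P)<m+1\},\qquad0\leq m\leq H. $$
Put $b_p=\omega_mp^{it_0}$ for $p\in I_m$, where the $\omega_m$ are independent and uniform on the unit circle. Then
$$ S(u)=\re\sum_m\omega_mS_m(u),\qquad S_m(u)=\sum_{p\in I_m}p^{-\sigma-iu}. $$
For $0\leq u\leq H$ the arguments of the terms of $S_m(u)$ lie in an arc of length $1$, so $|S_m(u)|\asymp|I_m|P^{-\sigma}$. By the Cauchy--Schwarz inequality, \eqref{nu} and \eqref{critical},
$$ \Big(\sum_m|S_m(u)|^2\Big)^{\frac12}\gg\frac{nP^{-\sigma}}{\sqrt H}\gg\Theta^{1-\sigma},\qquad
\max_m|S_m(u)|\ll\frac{nP^{-\sigma}}H. $$
The Berry--Esseen theorem now gives, uniformly in $u$,
$$ \Prob(|S(u)|\leq V)\ll V\Theta^{\sigma-1}+H^{-\frac12}. $$
The left side is at most $\delta/2$ if $\Theta$ and $H_0$ are large. By Fubini's theorem we can fix the $\omega_m$ so that the last term in \eqref{density bound} is at most $\delta/2$. Then $\Ex_\delta(X,H)\geq2^{-n-1}$, and \eqref{cost} completes the proof.
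\end{proof}

\begin{proof}[Proof of Corollary \ref{cor length}]
The second assertion is Theorem \ref{thm all} with $\theta=\frac12$. For the first, fix $0<\delta<\Phr$ and put $H^*=c_3L_\sigma(X)$. By Theorem \ref{thm main} there is $T_0\in[X,2X]$ with $\Phi(T_0,H^*)\leq\delta$. Define $T_{j+1}=T_j+H(T_j)$. For large $X$, the intervals $[T_j,T_{j+1}]$ contained in $[T_0,T_0+H^*]$ cover at least half of it. So one of them has $\Phi(T_j,H(T_j))\leq2\delta$. Let $X\to\infty$ and then $\delta\to0$.
\end{proof}

The random choice of the $b_p$ above controls only most of the shifts. For Theorem \ref{thm gap} we need many linear forms in the $b_p$ to be large simultaneously. The following lemma is a finite version of Nazarov's theorem on the coefficient problem \cite{Naz}, and we prove it by his method.

\begin{lem}\label{lem plank}
Let $M\geq1$, and let $z_j(p)$ be complex numbers with $1\leq|z_j(p)|\leq2$ for $1\leq j\leq J$ and $p\in\Pc$. Suppose that
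\begin{equation}\label{bessel}
\sum_{p\in\Pc}\bigg|\sum_{j\leq J}\epsilon_jz_j(p)\bigg|^2\leq MnJ
\end{equation}
for all signs $\epsilon_j=\pm1$. Then there are complex numbers $|b_p|\leq1$ such that
$$ \bigg|\re\sum_{p\in\Pc}b_pz_j(p)\bigg|\geq\frac n{400\sqrt{MJ}}\qquad\text{for every } j\leq J. $$
\end{lem}

\begin{proof}
The function $\phi(x)=\sqrt{1+|x|^2}$ on $\mathbb C=\mathbb R^2$ has a Hessian with eigenvalues $\phi(x)^{-1}$ and $\phi(x)^{-3}$. Hence
$$ \phi(x+w)-\phi(x)-\frac{\re(\bar xw)}{\phi(x)} $$
is always nonnegative. If $|x|\leq2$ and $|w|\leq4$, it is at least $\frac12 37^{-3/2}|w|^2\geq|w|^2/500$.

Put $\lambda=(MJ)^{-1/2}$ and $x_p=\lambda\sum_j\epsilon_jz_j(p)$, with the signs chosen to maximize $\sum_p\phi(x_p)$. Let $b_p=\overline{x_p}/\phi(x_p)$. By \eqref{bessel} we have $|x_p|\leq2$ for at least $3n/4$ of the primes. Changing the sign $\epsilon_j$ adds $w_p=-2\lambda\epsilon_jz_j(p)$ to $x_p$, and $2\lambda\leq|w_p|\leq4$. By maximality,
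$$ 0\geq\sum_p\big(\phi(x_p+w_p)-\phi(x_p)\big)\geq-2\lambda\epsilon_j\re\sum_pb_pz_j(p)+\frac{3n}4\cdot\frac{4\lambda^2}{500}. $$
The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm gap}]
Suppose that $K$ contains the points $\alpha+it$ with $t_0\leq t\leq t_0+\ell$, where $0<\ell\leq1$. Put
$$ P=P_\alpha(\Theta),\qquad h=\frac\pi{\log P},\qquad J=\Big\lfloor\frac{2H}\ell\Big\rfloor+1,\qquad t_j=t_0+\frac{j\ell}2\quad(1\leq j\leq J). $$
We take $H_0$ so large that $h\leq\ell/2$, and we define
$$ D_j(T)=\log\bigg|\frac{\zeta(\alpha+iT+it_j)}{\zeta(\alpha+iT+it_j+ih)}\bigg|,\qquad
V=\log\frac{\max_K|f|+\varepsilon}{\min_K|f|-\varepsilon}. $$
If $0\leq u\leq H$ and $j=\lfloor2u/\ell\rfloor+1$, then both points in the definition of $D_j(T)$ lie in $K+i(T+u)$. So $T+u\in\V$ implies $|D_j(T)|<V$. Therefore $[T,T+H]$ misses $\V$ as soon as
\begin{equation}\label{goal}
|D_j(T)|\geq V\qquad\text{for every } j\leq J.
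\end{equation}

Let $a_p=p^{-\alpha}(1-p^{-ih})$, and let $z_j(p)=P^\alpha a_pp^{-it_j}$ for $p\in\Pc$. For these primes $h\log p=\pi+O(h)$ and $2^{-\alpha}\leq(P/p)^\alpha\leq1$. Since $\alpha<1$, we have $1\leq|z_j(p)|\leq2$ when $H_0$ is large.

To verify \eqref{bessel}, put $\nu=\nu(P,H)$ and divide $\Pc$ into $\nu$ classes by taking every $\nu$-th prime. Within a class the logarithms differ by more than $2/H$. The corresponding numbers $\ell\log p/(4\pi)$ lie in an interval of length less than $\frac12$, so they are $\ell/(2\pi H)$-spaced modulo $1$. The large sieve inequality \cite{MV}, applied to each class, gives
$$ \sum_{p\in\Pc}\bigg|\sum_{j\leq J}\epsilon_jz_j(p)\bigg|^2\leq4\sum_{p\in\Pc}\bigg|\sum_{j\leq J}\epsilon_jp^{-ij\ell/2}\bigg|^2\leq4\nu\Big(J+\frac{2\pi H}\ell\Big)J\leq20\nu J^2. $$
By \eqref{nu} and \eqref{critical} we have $\nu J\ll n$. Thus \eqref{bessel} holds with $M$ depending only on $\alpha$ and $\ell$. Lemma \ref{lem plank} provides $|b_p|\leq1$ such that
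\begin{equation}\label{large}
\bigg|\re\sum_{p\in\Pc}b_pa_pp^{-it_j}\bigg|\gg\frac{P^{1-\alpha}}{\sqrt H\log P}\gg\Theta^{1-\alpha}
\end{equation}
for every $j\leq J$. We fix $\Theta$ so large that the left side is at least $2V+4$.

Now apply Proposition \ref{pro bias} with these $a_p$ and $b_p$, with $k=\lfloor\log P\rfloor$, and with $\mu$ the counting measure on $\{t_1,\dots,t_J\}$. We have $k\leq\log\log X$ and $J\leq\log X$. Since $|a_p|\leq hp^{-\alpha}\log p$, we have $v\ll(\log P)^{-2}$. So for large $H_0$ we get $4kv\leq e^{-2}$ and
$$ \mu(\mathbb R)(4kv)^k\leq Je^{-2k}\leq e^2JP^{-2}\leq\tfrac14 . $$
We obtain a set of $T\in[X,2X]\setminus\Zc$, of measure at least $2^{-n-1}X$, on which $|G(T,t_j)|<1$ for all $j$.

For such $T$ we evaluate $D_j(T)$ by Lemma \ref{lem approx}. The prime powers $p^r$ with $r\geq2$ contribute at most $h\sum_p\sum_{r\geq2}p^{-r\alpha}\log p\ll h$. Hence
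$$ D_j(T)=\frac12\re\sum_{p\in\Pc}b_pa_pp^{-it_j}+G(T,t_j)+O\Big(h+\frac1{\log X}\Big). $$
The first term has absolute value at least $V+2$ by our choice of $\Theta$. Each of the other two has absolute value less than $1$ when $H_0$ and $X$ are large. This proves \eqref{goal}. Thus $\Ex_0(X,H)\geq2^{-n-1}$, and the theorem follows from \eqref{cost}.
\end{proof}

\end{document}
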